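\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}

\title{The spectral diameter of Grassmannians, Lagrangian flag manifolds and Chern roots in quantum cohomology}
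\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

For a closed symplectic manifold $X$ and a field of coefficients, Floer theory equips the group $\Ham(X)$ of Hamiltonian diffeomorphisms with a conjugation invariant norm $\gamma$, the spectral norm. Entov and Polterovich \cite{EP1} discovered that $\gamma$ is bounded when $X$ is a complex projective space, and it is an open problem to decide which manifolds share this property. It has dynamical consequences, see for instance \cite{AS}, and it fails for the quadrics of complex dimension $2$ and $4$ \cite{ElP,Ka}. For complex Grassmannians in characteristic zero, Alizadeh, Atallah, Cant and Shang \cite{AACS} proved that $\gamma$ is bounded for $\Gr(2,p)$ with $p$ prime, and unbounded for $\Gr(k,n)$ with $k$ and $n$ both even. The norm with integer coefficients behaves differently, being unbounded even for projective spaces \cite{KS}. We refer to \cite{JK} for results on that norm which include Grassmannians.

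In this paper we answer the question for every Grassmannian $\Gr(k,n)$ with $n$ composite.

\begin{theorem}\label{t:main}
Let $n$ be composite and $2\le k\le n-2$. Over any field of characteristic zero, the spectral norm is unbounded on $\Ham(\Gr(k,n))$.
\end{theorem}

In particular $\Gr(2,n)$ has finite spectral diameter if and only if $n$ is prime. We also show that the number of independent Entov--Polterovich quasimorphisms of $\Gr(k,n)$ is at least the number of divisors $m\ge k$ of $n$, with equality for $k=2$. The case where $n$ is prime and $3\le k\le n-3$ is not decided here.

The proof is explicit, and two examples show how it goes. View $\Gr(k,n)$ as the set of Hermitian matrices which are $n$ times a projection of rank $k$. A character of its quantum cohomology is given by a set of $k$ Chern roots, which up to a common factor are distinct $n$-th roots of unity. Each character has a quasi-state, which we evaluate on the eigenvalues of the upper left $3\times3$ corner of the matrix. For $n=9$, $\xi=e^{2\pi i/9}$, the outcome is as follows.
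\[
\begin{array}{c|c|c|c}
 & \text{Chern roots} & \text{eigenvalues} & \text{on the Gelfand--Cetlin torus}\\ \hline
\Gr(2,9) & 1,\ \xi^3 & (3,3,0) & (4,2,0)\\
\Gr(4,9) & 1,\ \xi^3,\ \xi^6,\ \xi & (6,3,3) & (6,4,2)
\end{array}
\]
The last column is also the value of a quasi-state. So there are two different quasi-states, and this forces $\gamma$ to be unbounded.

Behind the table is the principle that Chern roots can be treated one at a time. For quantum cohomology this is the familiar comparison of $\Gr(k,n)$ with $(\P^{n-1})^k$, a case of the quantum Satake correspondence \cite{BCK,GM}. We prove a version for quasi-states, using a Lagrangian flag manifold in the product of the two spaces. A second Lagrangian then lets us replace each $\P^{n-1}$ by a smaller projective space without changing its Chern root.

\section{Background}

\subsection{Notation}

All symplectic manifolds $(X,\omega)$ are closed and simply connected, have no odd cohomology, and are normalised by $[\omega]=c_1(X)$. We write $X^-$ for $(X,-\omega)$. Cohomology has complex coefficients. For functions $F$ on $X$ and $G$ on $Y$ we denote by $F\oplus G$ the function $F(p)+G(p')$ on $X\times Y$.

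\subsection{Quantum cohomology and spectral invariants}

A \emph{twist} on $X$ is a homomorphism $B:H_2(X,\Z)\to\C^*$. We define quantum cohomology and Hamiltonian Floer theory over $\C[t,t^{-1}]$, where $\deg t=2$, by giving a sphere of class $\beta$ the weight $B(\beta)t^{c_1(\beta)}$. This is a bulk deformation by a class in $H^2(X)$, as in \cite{Us,FOOO}. Setting $t=1$ identifies the degree zero part of quantum cohomology with an algebra $Q(X,B)$, whose underlying vector space is $H^*(X)$.

We assume that $Q(X,B)$ is semisimple. This holds for all twists if $X$ is a product of Grassmannians, by \cite{ST} and the K\"unneth formula. A \emph{character} $x$ of $X$ will mean a twist $B$ together with a unital algebra homomorphism $Q(X,B)\to\C$. We let $e_x$ be the corresponding primitive idempotent. The characters of $X\times Y$ are the pairs $(x,y)$.

Let $c(a,\phi)$ be the spectral invariant of a class $a$ and an element $\phi$ of the universal cover $\widetilde\Ham(X)$. The spectral norm is $\gamma(\phi)=c(1,\phi)+c(1,\phi^{-1})$, and on $\Ham(X)$ one takes the infimum over lifts. It is defined using the trivial twist. As it does not change under extension of the coefficient field, it is the same for all fields of characteristic zero.

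\begin{theorem}[\cite{EP1,EP2,EP3}; for twists see \cite{Us,FOOO,Bo}]\label{t:EP}
The function $c(e_x,\cdot)$ is a quasimorphism on $\widetilde\Ham(X)$. Let $\bar c_x$ be its homogenisation. There is a functional $\zeta_x:C^0(X)\to\R$, the quasi-state of $x$, with the following properties.
\begin{enumerate}
\item If $F$ is smooth with mean zero and time one map $\phi_F$, then $\zeta_x(F)=\bar c_x(\phi_F)$.
\item It is monotone, $\zeta_x(aF+b)=a\zeta_x(F)+b$ for $a,b\in\R$, and it is additive on Poisson commuting functions.
\item On a product, $\zeta_{(x,y)}(F\oplus G)=\zeta_x(F)+\zeta_y(G)$.
\end{enumerate}
\end{theorem}

A character can be \emph{rescaled} by $u\in\C^*$. This multiplies $B(\beta)$ by $u^{c_1(\beta)}$ and the values on $H^{2i}(X)$ by $u^i$. Rescaling amounts to a substitution in the variable $t$, so it changes neither $\bar c_x$ nor $\zeta_x$. On a single Grassmannian every character can be rescaled to one with trivial twist. The next lemma is standard.

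\begin{lemma}\label{l:diam}
Let $x,y$ run through the characters of $X$ with trivial twist. The differences $\bar c_x-\bar c_y$ descend to $\Ham(X)$, and $\gamma-\max_{x,y}(\bar c_x-\bar c_y)$ is bounded.
\end{lemma}

\begin{proof}
From $1=\sum e_x$ we get $c(1,\phi)\le\max_x c(e_x,\phi)$, and the triangle inequality gives $c(e_x,\phi)\le c(1,\phi)+c(e_x,\id)$. So $c(1,\cdot)-\max_x\bar c_x$ is bounded. Since $\bar c_x(\phi^{-1})=-\bar c_x(\phi)$, the second claim follows on $\widetilde\Ham(X)$.

If $\psi$ is a loop, then $c(a,\psi)=c(Sa,\id)+\kappa$ for a homogeneous invertible class $S$ and a constant $\kappa$ depending on $\psi$, see \cite{EP1}. For a nonzero homogeneous class $b$, the number $c(b,\id)$ is determined by $\deg b$ up to an error of at most $\dim X$. Hence $c(e_x,\cdot)-c(e_y,\cdot)$ is bounded on the central subgroup $\pi_1(\Ham(X))$, and $\bar c_x-\bar c_y$ vanishes there.
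\end{proof}

A closed set $S\subset X$ is \emph{$x$-superheavy} if $\zeta_x(F)\le\max_S F$ for all $F$. Replacing $F$ by $-F$ shows that then also $\zeta_x(F)\ge\min_S F$.

\begin{lemma}[compare \cite{EP3}]\label{l:sets}
Let $x$ and $y$ be characters of $X$ and $Y$.
\begin{enumerate}
\item If $G\ge0$ is continuous and $\zeta_x(G)=0$, then $G^{-1}(0)$ is $x$-superheavy.
\item The product of an $x$-superheavy and a $y$-superheavy set is $(x,y)$-superheavy.
\item If $S\subset X\times Y$ is $(x,y)$-superheavy, then its image in $Y$ is $y$-superheavy. If moreover $F(p)=G(p')$ for all $(p,p')\in S$, then $\zeta_x(F)=\zeta_y(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the set $G^{-1}(0)$ is nonempty by monotonicity. Given $F$ and $\epsilon>0$ we have $F\le\max_{G^{-1}(0)}F+\epsilon+CG$ for large $C$, which proves (1). For (2) apply (1) to $\dist(\cdot,S)\oplus\dist(\cdot,S')$, where $S$ and $S'$ are the two sets. For (3) evaluate $\zeta_{(x,y)}$ on $0\oplus G$ and on $F\oplus(-G)$.
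\end{proof}

\subsection{The Floer-theoretic construction of superheavy sets}

Let $L\subset X$ be a closed, connected, oriented, monotone Lagrangian with minimal Maslov number $2N$. Fix a relative spin structure and a rank one local system on $L$. The pearl complex defines the Floer cohomology $HF^+(L)$, a graded unital algebra over $\C[T]$, where $T=t^N$. We set $Q(L):=HF^+(L)/(T-1)$. The background class of the relative spin structure gives a twist $B$ on $X$ with values $\pm1$, which is trivial for a spin structure.

\begin{theorem}\label{t:floer}
In this situation the following hold.
\begin{enumerate}
\item \textup{(\cite{Oh,Bu,BC,Za,Sm})} There is a multiplicative spectral sequence converging to $HF^+(L)$, with first page $H^*(L)[T]$. Its $r$-th differential takes classes from $H^i(L)$ to classes from $H^{i+1-2rN}(L)T^r$. It is natural under symplectomorphisms preserving $L$ and the chosen data.
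\item \textup{(\cite{BC,Za,Sm})} There is a graded unital $\C[T]$-algebra homomorphism $\CO$ from $H^*(X)[T]$, with the quantum product twisted by $B$, to $HF^+(L)$. Modulo $T$ it is the restriction $H^*(X)\to H^*(L)$. We also write $\CO$ for the induced map $Q(X,B)\to Q(L)$.
\item \textup{(\cite{LZ}, \cite[Theorem 1.6]{FOOO})} If $\CO(e_x)\ne0$ in $Q(L)$, then $L$ is $x$-superheavy.
\end{enumerate}
\end{theorem}

We call $L$ \emph{wide} if all the differentials vanish. Then $HF^+(L)$ is free over $\C[T]$, and its reduction modulo $T$ is the ring $H^*(L)$. In particular $\dim Q(L)=\dim H^*(L)$. Because of the grading, a wide Lagrangian has three further properties.
\begin{itemize}
\item[(W1)] A homogeneous polynomial relation of degree less than $2N$ among restrictions $a_i|_L$ also holds among the $\CO(a_i)$.
\item[(W2)] If the $a_i|_L$ generate $H^*(L)$, then the $\CO(a_i)$ generate $Q(L)$.
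\item[(W3)] If $X=X_1\times X_2$ and $H^*(X_1)\to H^*(L)$ is injective, then $\CO$ is injective on $Q(X_1,B)$.
\end{itemize}
Finally, if $L$ is simply connected then $H_2(X,\Z)$ surjects onto $H_2(X,L;\Z)$. In this case $L$ is automatically monotone, and $N$ is the minimal Chern number of $X$.

\section{The Grassmannian and its quasi-states}

\subsection{Notations and conventions}

Let $\Herm_n$ be the space of Hermitian $n\times n$ matrices, with $n\ge2$. For $1\le k\le n$ we realise $\Gr(k,n)$ as the set of $A\in\Herm_n$ such that $A/n$ is a projection of rank $k$. It is a coadjoint orbit of $U(n)$. We normalise the Kirillov--Kostant--Souriau forms so that a line has area $n$. Then $[\omega]=c_1$, and for every $k$ the inclusion into $\Herm_n$ is the moment map. Complex conjugation is a symplectomorphism $\Gr(k,n)^-\to\Gr(k,n)$.

The projective space $\P^{n-1}=\Gr(1,n)$ consists of the matrices $vv^*$ with $|v|^2=n$, and it is the symplectic reduction of $\C^n$ along this sphere. If $h$ is the hyperplane class, then $Q(\P^{n-1},B)=\C[h]/(h^n-q)$, where $q\in\C^*$ is the value of $B$ on a line. So a character of $\P^{n-1}$ is the same thing as a number $z\in\C^*$, its value on $h$. Likewise we denote by $z^-$ the character of $(\P^{n-1})^-$ with value $z$ on the same class $h$. A tuple $\mathbf z=(z_1,\dots,z_k)$ is a character of any product of $k$ projective spaces, and rescaling multiplies all its entries by the same number.

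For $A\in\Herm_n$ and $m\le n$, let $A^{[m]}$ be the upper left $m\times m$ corner of $A$, and let $\lambda^{(m)}_1\ge\dots\ge\lambda^{(m)}_m$ be its eigenvalues. On $\Gr(k,n)$ we have $\lambda_i^{(m)}=n$ for $i\le k+m-n$, and $\lambda_i^{(m)}=0$ for $i>k$. The other eigenvalues form the Gelfand--Cetlin system. Its central fibre $\T_{k,n}$ is given by
\begin{equation}\label{e:torus}
\lambda^{(m)}_i=k+m+1-2i\qquad\text{for }\ \max(0,k+m-n)<i\le\min(k,m).
\end{equation}
By Nishinou, Nohara and Ueda \cite{NNU}, for $k<n$ this is a monotone Lagrangian torus whose disc potential has a critical point. Thus $Q(\T_{k,n})\ne0$ for a spin structure and a suitable local system. Then $\CO(e_y)\neq 0$ for some $y$, and Theorem~\ref{t:floer} gives the following.

\begin{lemma}\label{l:torus}
The torus $\T_{k,n}$ is $y$-superheavy for some character $y$ of $\Gr(k,n)$.
\end{lemma}

For $k=n$ the Grassmannian is a point, and the lemma holds trivially.

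\subsection{Definition of $Z_m$}

\begin{defn}
Let $m\ge2$. For $\mathbf z\in(\C^*)^k$ and a continuous function $f$ on $\Herm_m$ we set
\[
Z_m(\mathbf z;f):=\zeta_{\mathbf z}\big(f(A_1+\dots+A_k)\big),
\]
where $(A_1,\dots,A_k)$ ranges over $(\P^{m-1})^k$. We call $f$ \emph{real} if $f(\bar A)=f(A)$. We call $\mathbf z$ \emph{$n$-admissible} if the $z_i$ are distinct and $z_1^n=\dots=z_k^n$.
\end{defn}

Note that any function of the eigenvalues of the corners is real. Our aim is to prove the following formula, in which the right hand side does not involve $n$.

\begin{theorem}\label{t:formula}
For every $n$-admissible $\mathbf z\in(\C^*)^k$ there is a character $x$ of $\Gr(k,n)$ such that
\begin{equation}\label{e:formula}
\zeta_x\big(f(A^{[m]})\big)=Z_m(\mathbf z;f)
\end{equation}
for all $2\le m\le n$ and all real $f$. Conversely, for every character $x$ of $\Gr(k,n)$ there is an $n$-admissible $\mathbf z$ for which \eqref{e:formula} holds.
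\end{theorem}

The proof has two parts. We first pass from $\Gr(k,n)$ to $(\P^{n-1})^k$, and then from $\P^{n-1}$ to $\P^{m-1}$. After that we evaluate $Z_m$ when $m$ divides $n$, and deduce Theorem~\ref{t:main}.

\subsection{A formula for $\zeta_x$ in terms of projective spaces}

Consider
\[
\mathcal F_{k,n}:=\{(A;A_1,\dots,A_k)\mid A=A_1+\dots+A_k\}\ \subset\ \Gr(k,n)^-\times(\P^{n-1})^k .
\]
A sum of orthogonal projections is a projection exactly when their images are pairwise orthogonal. So $\mathcal F_{k,n}$ projects diffeomorphically onto the set $\mathcal O_{k,n}\subset(\P^{n-1})^k$ of $k$-tuples of orthogonal lines, which is a flag manifold. Lagrangian flag manifolds in products of Grassmannians appear in \cite{Sm}. For $k=n=2$ we have the antidiagonal in $S^2\times S^2$, studied in \cite{ElP}.

\begin{proposition}\label{p:flag}
For every $n$-admissible $\mathbf z$ there is a character $x$ of $\Gr(k,n)^-$ such that $\mathcal F_{k,n}$ is $(x,\mathbf z)$-superheavy. Every character $x$ occurs in this way. If $k=1$ we may take $x=z^-$.
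\end{proposition}

\begin{proof}
Write $L=\mathcal F_{k,n}$. It is a $U(n)$-orbit in the zero level of the moment map, so it is isotropic. Its real dimension is $2kn-k(k+1)=k(n-k)+k(n-1)$, so it is Lagrangian. It is simply connected, hence monotone with $N=n$. The ring $H^*(L,\Z)$ is generated by the hyperplane classes $h_1,\dots,h_k$ of the projective factors, and it has rank $n!/(n-k)!$. In particular $L$ is relatively spin. It is wide because it has no odd cohomology.

By (W2), the algebra $Q(L)$ is a quotient of
\[
Q((\P^{n-1})^k,B)=\C[h_1,\dots,h_k]/(h_1^n-\epsilon_1,\dots,h_k^n-\epsilon_k),\qquad \epsilon_i=\pm1 .
\]
It is therefore the algebra of functions on a set $\Sigma\subset(\C^*)^k$ with $n!/(n-k)!$ elements. For $i\ne j$, the orthogonal complement of the $i$-th and $j$-th lines is a bundle of rank $n-2$ on $L$. The vanishing of its Chern class $c_{n-1}$ reads
\[
h_i^{n-1}+h_i^{n-2}h_j+\dots+h_j^{n-1}=0 .
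\]
This relation has degree $2n-2$, so by (W1) it holds at each $\mathbf z\in\Sigma$. It implies $z_i\ne z_j$, and after multiplication by $z_i-z_j$ it implies $z_i^n=z_j^n$. Hence the $\epsilon_i$ have a common value $\epsilon$, and $\Sigma$ consists of $k$-tuples of distinct $n$-th roots of $\epsilon$. There are $n!/(n-k)!$ such tuples, so $\Sigma$ contains them all.

For $\mathbf z\in\Sigma$ we have $\CO(1\otimes e_{\mathbf z})\ne0$, and so $\CO(e_x\otimes e_{\mathbf z})\ne0$ for some $x$. Conversely $L\to\Gr(k,n)$ is a flag bundle, so (W3) applies. Thus every $x$ with the given twist has $\CO(e_x\otimes e_{\mathbf z})\ne0$ for some $\mathbf z\in\Sigma$. By Theorem~\ref{t:floer} the Lagrangian $L$ is superheavy for these pairs, and rescaling them yields all admissible $\mathbf z$ and all $x$. If $k=1$ then $L$ is the diagonal, and (W1) applied to the relation $h\otimes1=1\otimes h$ gives $x=z^-$.
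\end{proof}

Combining this with Lemma~\ref{l:sets} we obtain:

\begin{corollary}\label{c:flag}
\begin{enumerate}
\item If $\mathbf z$ is $n$-admissible, then $\mathcal O_{k,n}$ is $\mathbf z$-superheavy.
\item If $Y$ is a product of projective spaces and $\mathbf y$ is any character of $Y$, then the diagonal of $Y^-\times Y$ is $(\mathbf y^-,\mathbf y)$-superheavy.
\end{enumerate}
\end{corollary}

\subsection{Projective spaces of different dimensions}

\subsubsection{Setting}

Let $a\ge2$, and let $d\ge4$ be even. Write a vector of $\C^{ad}$ as $v=(v_1,\dots,v_d)$ with $v_i\in\C^a$, and define
\[
\mathcal S_{a,d}:=\{(vv^*;v_1v_1^*,\dots,v_dv_d^*)\mid |v_1|^2=\dots=|v_d|^2=a\}\ \subset\ (\P^{ad-1})^-\times(\P^{a-1})^d .
\]
This is the quotient of $(S^{2a-1})^d$ by the diagonal circle. It is the Lagrangian correspondence belonging to a symplectic reduction of $\P^{ad-1}$ by a torus. Quasi-states under such reductions were studied by Borman \cite{Bo}. Here we have to keep track of the characters, and to allow additional factors.

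\subsubsection{Statement}

\begin{proposition}\label{p:dim}
Fix $m\ge2$, a continuous function $f$ on $\Herm_m$, and $\mathbf z\in(\C^*)^k$. For $n_1,\dots,n_k\ge m$, the value of $\zeta_{\mathbf z}$ on the function
\[
f\big(A_1^{[m]}+\dots+A_k^{[m]}\big)\qquad\text{on }\ \P^{n_1-1}\times\dots\times\P^{n_k-1}
\]
is independent of the $n_i$, and hence equal to $Z_m(\mathbf z;f)$.
\end{proposition}

\subsubsection{Proof}

We begin by computing the Floer cohomology of $\mathcal S_{a,d}$. The use of a finite symmetry group to constrain the differentials follows Smith \cite{Sm}.

\begin{lemma}\label{l:spheres}
For every $z\in\C^*$, the set $\mathcal S_{a,d}$ is $(z^-,z,\dots,z)$-superheavy.
\end{lemma}

\begin{proof}
Write $L=\mathcal S_{a,d}$. The symplectic forms of $\P^{ad-1}$ and of $(\P^{a-1})^d$ both pull back to the restriction to $(S^{2a-1})^d$ of the standard form on $\C^{ad}$. So $L$ is isotropic, and it is Lagrangian because
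\[
d(2a-1)-1=(ad-1)+d(a-1).
\]
The map $v\mapsto v_1v_1^*$ exhibits $L$ as a fibre product over $\P^{a-1}$ of $d-1$ bundles with fibre $S^{2a-1}$. Hence $L$ is simply connected, and it is monotone with $N=a$. The Euler classes of these bundles lie in $H^{2a}(\P^{a-1})=0$. By the Leray--Hirsch theorem, $H^*(L)$ is generated by $h$ and by $H^{2a-1}(L)$. The latter has dimension $d-1$, and there is no odd cohomology in lower degrees.

As a submanifold of $\P^{ad-1}$, the manifold $L$ is a regular level set, so it has trivial normal bundle. Since $ad$ is even, $L$ is spin, and its spin structure is unique. The alternating group $\mathfrak A_d$ acts on the ambient manifold by symplectomorphisms, permuting the $v_i$ and the factors $\P^{a-1}$. It preserves $L$, its orientation and its spin structure.

The Gysin sequence of $(S^{2a-1})^d\to L$ gives an exact sequence of $\mathfrak A_d$-modules
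\[
0\longrightarrow H^{2a-1}(L)\longrightarrow\C^d\longrightarrow H^{2a-2}(L)=\C h^{a-1},
\]
where $\C^d$ is the permutation module and the last term is trivial. The last map is nonzero for dimension reasons. As $\mathfrak A_d$ is transitive, this map is a multiple of the sum of the coordinates. Thus $H^{2a-1}(L)$ has no trivial summand.

Now consider the spectral sequence of Theorem~\ref{t:floer}. For degree reasons, the only differential which can be nonzero on a generator is the first one, from $H^{2a-1}(L)$ to $H^0(L)T$. This is an $\mathfrak A_d$-invariant linear form, so it is zero. By multiplicativity $L$ is wide.

In particular $Q(L)\ne0$, so $\CO$ is nonzero on the idempotent of some character $(z_0^-,z_1,\dots,z_d)$. The hyperplane classes of the $d+1$ factors have the same restriction to $L$. Since $2<2N$, property (W1) gives $z_0=z_1=\dots=z_d$. We conclude by Theorem~\ref{t:floer} and rescaling.
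\end{proof}

\begin{proof}[Proof of Proposition \ref{p:dim}]
It is enough to change one factor at a time. Let $Y$ be the product of the last $k-1$ factors, write $\mathbf z=(z,\mathbf y)$, and let $F_a$ be the function in the statement on $\P^{a-1}\times Y$.

By Lemmas~\ref{l:spheres} and~\ref{l:sets}, the image of $\mathcal S_{a,d}$ in the first two factors $(\P^{ad-1})^-\times\P^{a-1}$ is $(z^-,z)$-superheavy. On this image the two matrices have the same $m\times m$ corner. Take its product with the diagonal of $Y^-\times Y$. By Corollary~\ref{c:flag} the result is superheavy in $(\P^{ad-1}\times Y)^-\times(\P^{a-1}\times Y)$, and the functions $F_{ad}$ and $F_a$ agree on it. Therefore
\[
\zeta_{(z,\mathbf y)}(F_a)=\zeta_{(z^-,\mathbf y^-)}(F_{ad}).
\]
For $a,a'\ge m$ we take $d=4a'$ and $d=4a$ respectively. This shows that $\zeta_{(z,\mathbf y)}(F_a)$ and $\zeta_{(z,\mathbf y)}(F_{a'})$ are both equal to $\zeta_{(z^-,\mathbf y^-)}(F_{4aa'})$.
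\end{proof}

\begin{proof}[Proof of Theorem \ref{t:formula}]
Let $x$ and $\mathbf z$ be related as in Proposition~\ref{p:flag}. On $\mathcal F_{k,n}$ we have $f(A^{[m]})=f(A_1^{[m]}+\dots+A_k^{[m]})$. So Lemma~\ref{l:sets} and Proposition~\ref{p:dim} give \eqref{e:formula} on $\Gr(k,n)^-$. Complex conjugation transports $x$ to $\Gr(k,n)$, and it preserves $f(A^{[m]})$ when $f$ is real.
\end{proof}

\subsection{Divisors of $n$}

\begin{proposition}\label{p:divisor}
Let $m\ge2$ divide $n$, and write $k=jm+b$ with $0\le b<m$. Let $D_m\subset\Gr(k,n)$ be the set where $A^{[m]}$ has the eigenvalue $m(j+1)$ with multiplicity $b$ and the eigenvalue $mj$ with multiplicity $m-b$. Then $D_m$ is $x$-superheavy for some character $x$.
\end{proposition}

\begin{proof}
The $n$-th roots of unity split into $n/m$ cosets of the $m$-th roots of unity. Let $\mathbf z$ consist of $j$ full cosets, followed by $b$ elements of a further coset. Then $\mathbf z$ is $n$-admissible, and each of these blocks is $m$-admissible. By Corollary~\ref{c:flag} and Lemma~\ref{l:sets}, the set
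\[
(\mathcal O_{m,m})^j\times\mathcal O_{b,m}\ \subset\ (\P^{m-1})^k
\]
is $\mathbf z$-superheavy, where the last factor is omitted if $b=0$. On this set each full block sums to $m$ times the identity. So $A_1+\dots+A_k=mj+mP$ for a projection $P$ of rank $b$.

Let $f$ be the distance in $\Herm_m$ to the set of matrices of this form. It is real, and $Z_m(\mathbf z;f)=0$. Theorem~\ref{t:formula} gives a character $x$ with $\zeta_x(f(A^{[m]}))=0$, and we apply Lemma~\ref{l:sets}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Since $\Gr(k,n)$ and $\Gr(n-k,n)$ are symplectomorphic, we may assume $2\le k\le n/2$. If $n\ne4$ choose a divisor $m$ of $n$ with $3\le m\le n/2$. If $n=4$, so that $k=2$, take $m=2$.

Consider the gap $\lambda^{(m)}_1-\lambda^{(m)}_2$. As $k+m\le n$, it is equal to $2$ on $\T_{k,n}$ by \eqref{e:torus}. On $D_m$ it is $m$ if $b=1$, and $0$ otherwise. With our choice of $m$ it is never $2$ there, so $D_m$ and $\T_{k,n}$ are disjoint.

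Let $x$ and $y$ be the characters from Proposition~\ref{p:divisor} and Lemma~\ref{l:torus}, rescaled to have trivial twist. Choose a smooth function $F$ equal to $1$ on $D_m$ and to $0$ on $\T_{k,n}$. Then
\[
(\bar c_x-\bar c_y)(\phi_{sF})=s\,(\zeta_x(F)-\zeta_y(F))=s .
\]
By Lemma~\ref{l:diam} there is a constant $C$ such that $\gamma(\phi_{sF})\ge s-C$ in $\Ham(\Gr(k,n))$ for all $s$.
\end{proof}

\section{Some quasimorphisms on the Hamiltonian group}

Theorem~\ref{t:formula} also compares different Grassmannians with each other. This gives a sharper result when $n$ has many divisors.

\begin{proposition}\label{p:count}
Let $2\le k<n$, and let $r$ be the number of divisors $m\ge k$ of $n$. Then $\Gr(k,n)$ has at least $r$ linearly independent quasimorphisms $\bar c_x$. Moreover there is a homomorphism $\R^{r-1}\to\Ham(\Gr(k,n))$ which is a quasi-isometric embedding for $\gamma$.
\end{proposition}

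\begin{proof}
Let $m\ge k$ divide $n$. Take the character of $\Gr(k,m)$ from Lemma~\ref{l:torus}, and an $m$-admissible tuple related to it by Theorem~\ref{t:formula}. This tuple is also $n$-admissible. Applying the theorem again, we find a character $x_m$ of $\Gr(k,n)$ with the following property: if $f$ is real and constant on $\T_{k,m}$, then $\zeta_{x_m}(f(A^{[m]}))$ is that constant.

Now let $m'>m$ be another divisor. By \eqref{e:torus}, the only possible repeated eigenvalues of $A^{[m]}$ on $\T_{k,m'}$ are $0$ and $m'$. On $\T_{k,m}$ the eigenvalue $m$ is repeated. So we can choose a polynomial $G_m$ in the coefficients of the characteristic polynomial of $A^{[m]}$ such that
\[
\zeta_{x_m}(G_m)=1,\qquad \zeta_{x_{m'}}(G_m)=0\quad\text{for all divisors } m'>m .
\]
The $G_m$ Poisson commute, being functions of the Gelfand--Cetlin system. Hence $s\mapsto\phi_{\sum_{m<n}s_mG_m}$ is a homomorphism on $\R^{r-1}$. The $r-1$ differences $\bar c_{x_m}-\bar c_{x_n}$ restrict to linear forms in $s$ with a unitriangular matrix. By Lemma~\ref{l:diam} we get $\gamma\ge c|s|-C$ with $c>0$. The upper bound $\gamma\le C'|s|$ holds because $\gamma$ is bounded by the Hofer norm.

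Finally, each $\zeta_x$ vanishes on functions supported in a small ball \cite{EP2}. For such a function $F$ with nonzero mean, all the $\bar c_x(\phi_F)$ take the same nonzero value. So in a linear relation among the $\bar c_{x_m}$ the coefficients add up to zero. They then vanish, by the independence of the differences.
\end{proof}

\begin{corollary}\label{c:planes}
Let $n\ge3$. The distinct quasimorphisms $\bar c_x$ of $\Gr(2,n)$ are linearly independent, and there is one for each divisor $m>1$ of $n$. The spectral norm in characteristic zero is bounded if and only if $n$ is prime.
\end{corollary}

\begin{proof}
The characters with trivial twist are given by unordered pairs of distinct Chern roots $z_1,z_2$ with $z_i^n=-1$, see \cite{ST}. The quasimorphism $\bar c_x$ is unchanged when $x$ is rescaled by an $n$-th root of unity. It is also unchanged by automorphisms of $\C$, since the Floer complexes are defined over $\Q$. So it depends only on the order of $z_1/z_2$, which is a divisor $m>1$ of $n$. This upper bound on the number of quasimorphisms matches the lower bound in Proposition~\ref{p:count}. The last claim follows from Lemma~\ref{l:diam}. Its ``if'' part is the result of \cite{AACS}.
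\end{proof}

\section{The prime case}

In characteristic zero, the Grassmannians left undecided are the $\Gr(k,p)$ with $p$ prime and $3\le k\le p-3$, beginning with $\Gr(3,7)$. Theorem~\ref{t:formula} holds for them too. However, two distinct $p$-th roots of unity cannot have the same $m$-th power for $0<m<p$, so our evaluation of $Z_m$ does not apply. We do not know whether their spectral diameter is finite.

\appendix
\section{Appendix}

We record that the argument for boundedness in Corollary~\ref{c:planes} applies to two isotropic Grassmannians.

\begin{proposition}
In characteristic zero, the spectral norm is bounded for the Lagrangian Grassmannian $\LG(3,6)$ and for the spinor variety $\OG(5,10)$.
\end{proposition}

\begin{proof}
We use the quantum Chevalley formula \cite{FW} at $q=1$, with Schubert classes indexed by strict partitions. For $\LG(3,6)$ it gives
\[
\sigma_1^4=4+8\sigma_{31},\qquad \sigma_1^4\sigma_{31}=8+20\sigma_{31},\qquad\text{so}\quad\sigma_1^8-24\sigma_1^4+16=0 .
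\]
For $\OG(5,10)$ it gives
\[
\sigma_1^8=5+12\sigma_{431},\qquad \sigma_1^8\sigma_{431}=12+29\sigma_{431},\qquad\text{so}\quad\sigma_1^{16}-34\sigma_1^8+1=0 .
\]
The quadratics $u^2-24u+16$ and $u^2-34u+1$ are irreducible over $\Q$. The spectrum of $\sigma_1$ is stable under Galois conjugation. It is also stable under multiplication by the roots of unity of order dividing the index, which is $4$, respectively $8$. Hence it consists of all $8$, respectively $16$, roots of the polynomial above. These numbers are the dimensions of the two cohomology rings. So the quantum cohomology is semisimple, and its characters form a single orbit under rescaling and Galois conjugation. All the $\bar c_x$ therefore coincide, and Lemma~\ref{l:diam} applies.
\end{proof}

\end{document}
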